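\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cd}{c_{\mathrm{det}}}

\begin{document}

\title{The Least Size of a Parent Measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Skrzypczyk, Hoban, Sainz and Linden proved that $m$ compatible measurements on
$\C^d$, with $k$ outcomes each, have a parent with at most $d^2(m(k-1)+1)$
outcomes. We show that for $m\geq 3\lceil\log_2 d\rceil$ this is sharp up to an
additive term $O(d^2\log d)$, even when randomized post-processing is allowed,
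although it is never attained for $d\geq2$. We also find, within a factor of
order $\sqrt m$, the least dimension in which all $k^m$ outcomes can be needed.

\textbf{2020 Subject Classification} Primary: 81P15, 52A20. Secondary: 47A20,
81P40.
\end{abstract}

\section{Introduction}

Consider $m$ measurements on $\C^d$, each with $k$ outcomes. Thus for
$x=1,\dots,m$ we are given $k$ positive matrices $M_{a|x}$ whose sum is $I$. The
measurements are called \emph{compatible} if there are a single measurement
$(G_j)_{j=1}^s$, a \emph{parent}, and probability vectors $p_j(\cdot\,|x)$ such
that
\begin{equation}
M_{a|x}=\sum_{j=1}^s p_j(a|x)\,G_j \label{parent}
\end{equation}
for all $a$ and $x$. (See \cite{GHKPU} for a survey.) When a parent exists, there
is one with $k^m$ outcomes, one for each way of answering all $m$ questions. In
\cite{SHSL}, Skrzypczyk, Hoban, Sainz and Linden asked how many outcomes are
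really needed. Working with deterministic parents, those for which each
$p_j(\cdot\,|x)$ is a point mass, they found small cases in which none of the
$k^m$ outcomes can be spared. On the other hand, they deduced from
Carath\'eodory's theorem that one can always arrange
\begin{equation}
s\leq d^2N,\qquad\text{where } N=m(k-1)+1. \label{linear}
\end{equation}
Their work leaves open whether (\ref{linear}) describes the true growth, and for
which $d$, $m$ and $k$ the full number $k^m$ can be required. Parents of small
size have since been studied for families of noisy qubit measurements
\cite{ZZC}, but we know of no earlier lower bound of order $d^2mk$.

A count of parameters gives no reason to expect such a bound. Each term in
(\ref{parent}) carries $d^2+N-1$ parameters, so the count forces only about
$d^2N/(d^2+N)$ terms, and this stays below $d^2$ however large $m$ may be. When
$d=1$, indeed, one term always suffices. Nevertheless, as soon as $d\geq2$, the
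bound (\ref{linear}) is essentially the truth.

Let us describe the results. Write $c(d,m,k)$ for the least $s$ that suffices for
every compatible family, and $\cd(d,m,k)$ for the corresponding number when the
parent must be deterministic. Let $d,k\geq2$. We prove in Theorems \ref{lower}
and \ref{upper} that if $m\geq3\lceil\log_2d\rceil$, then
\begin{equation}
d^2\bigl(N-27\lceil\log_2d\rceil\bigr)\leq c(d,m,k)\leq\cd(d,m,k)
\leq d^2N-\min\{N,\,2d^2-2\}. \label{main}
\end{equation}
In each fixed dimension, then, both numbers are determined up to an additive
constant, and randomization saves at most that constant in the worst case. We
also show that, with no restriction on $m$,
\[
c(d,m,k)\geq d^2N\Bigl(1-\frac{6\log_kd+28}{m}\Bigr).
\]
Concerning the second question, we show that all $k^m$ outcomes can be needed
when $d\geq6k^{(m-1)/2}$, while they cannot when $d<k^{(m-1)/2}/\sqrt m$
(Theorem \ref{maximal}). We do not find the exact value of $c(d,m,k)$, and a
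logarithmic gap remains when $m$ is comparable with $\log_kd$ (Remark
\ref{gap}). The results also give the number of hidden states needed in a local
hidden state model, and the dimension needed for a commuting dilation of a tuple
of Hermitian matrices (Examples \ref{lhs} and \ref{dilation}).

The lower bounds come from polyhedral faces of the cone of compatible families.
The use of a nonnegative function with many isolated zeros to bound a
Carath\'eodory number from below is well established; see \cite{BSU} for
completely positive matrices and \cite{dDK} for moment problems. The difficulty
here is that the function must be a sum of terms, each depending on the outcome
of only one measurement. We build such a function for a qubit from the triangular
tiling of the plane, using the lifting to a paraboloid that is familiar from
Voronoi diagrams \cite{ES}. Its zeros form a honeycomb, and we prove their
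independence by a finite difference argument of the kind used for ridge functions
\cite{Pinkus}. We then combine $\lceil\log_2d\rceil$ such planes to reach
dimension $d$. The upper bound rests on the comparison of Carath\'eodory numbers
with chains of faces, due to Ito and Louren\c{c}o \cite{IL}, together with the
symmetry of the cone.

Section \ref{prelim} sets up the cone, its witnesses and its faces. In Section
\ref{planar} we introduce planar systems and their capacity, and we carry out the
main construction. The last section contains the bounds on the size of a parent,
followed by some examples.

\section{Preliminaries}\label{prelim}

We write $\mathbb{H}_d$ for the real space of Hermitian $d\times d$ matrices.
Inner products are linear in the first variable.

\subsection{Compatible families and their parents}

It is convenient to let the number of outcomes vary. So suppose that measurement
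$x$ has the outcomes $0,\dots,k_x-1$, and let
$\Lambda=\prod_{x=1}^m\{0,\dots,k_x-1\}$. We call the points of $\Lambda$
\emph{strategies}. A function $f$ on $\Lambda$, with values in a vector space, is
\emph{additive} if it has the form $f(\lambda)=\sum_xf_x(\lambda_x)$. Constants
are additive.

For $\lambda\in\Lambda$ let $e_\lambda\in\bigoplus_x\R^{k_x}$ be the $m$-tuple of
point masses at $\lambda_1,\dots,\lambda_m$. The convex hull $\Pi$ of the
$e_\lambda$ is the set of all $m$-tuples of probability vectors. Their linear span
$E$ has dimension $N=1+\sum_x(k_x-1)$, and its dual is the space of real additive
functions. Set
\[
\mathcal{C}=\Bigl\{\sum_{\lambda\in\Lambda}e_\lambda\otimes G_\lambda\;:\;
G_\lambda\geq0\Bigr\}\subseteq E\otimes\mathbb{H}_d .
\]
This is a closed convex cone that contains no line and spans
$E\otimes\mathbb{H}_d$. The \emph{marginal} of $M=\sum e_\lambda\otimes G_\lambda$
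is $\sum G_\lambda$, which depends only on $M$. The compatible families are
exactly the elements of $\mathcal{C}$ with marginal $I$.

\begin{definition}
The \emph{complexity} $c(M)$ of $M\in\mathcal{C}$ is the least $s$ for which
$M=\sum_{j=1}^sp_j\otimes G_j$ with $p_j\in\Pi$ and $G_j\geq0$. If each $p_j$ is
required to be one of the $e_\lambda$, we write $\cd(M)$ for the least $s$. If, in
addition, each $G_j$ is required to have rank one, we write $r(M)$. The maxima of
$c(M)$ and $\cd(M)$ over all compatible families on $\C^d$, with
$k_1=\dots=k_m=k$, are denoted $c(d,m,k)$ and $\cd(d,m,k)$.
\end{definition}

Plainly $c(M)\leq\cd(M)\leq r(M)$ and $\cd(M)\leq|\Lambda|$.

\begin{lemma}\label{monotone}
Let $M$ be a nonzero element of the cone formed with at most $m$ measurements,
each having at most $k$ outcomes, on a space of dimension at most $d$. Then
$c(d,m,k)\geq c(M)$.
\end{lemma}

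\begin{proof}
Let $\rho$ be the marginal of $M$. In any representation of $M$, the $G_j$ are
supported in the range of $\rho$. Restricting to that range and conjugating by
$\rho^{-1/2}$, we obtain a compatible family of the same complexity. Now enlarge
this family. Give the missing outcomes the effect $0$, add measurements whose
outcome is certain, and take the direct sum with a family all of whose outcomes
are certain. The result is a compatible family with parameters $d,m,k$. Given a
representation of it, compress the $G_j$ to the original space, and discard the
zero terms and the added measurements. The remaining $p_j$ vanish at the added
outcomes, because the corresponding effects are $0$. So we get a representation of
the original family with no more terms.
\end{proof}

\subsection{Witnesses and their contacts}

The real linear functionals on $E\otimes\mathbb{H}_d$ are the additive functions
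$W:\Lambda\to\mathbb{H}_d$, paired with it by
$\langle W,e_\lambda\otimes G\rangle=\tr(W(\lambda)G)$.

\begin{definition}
A \emph{witness} is an additive function $W:\Lambda\to\mathbb{H}_d$ with
$W(\lambda)\geq0$ for all $\lambda$. A strategy $\lambda$ is a \emph{contact} of
$W$ if $W(\lambda)$ is singular. We call $W$ \emph{isolating} if the kernels at
the contacts are one dimensional and pairwise distinct. In that case we write
$P_\lambda$ for the projection onto the kernel of $W(\lambda)$, and we define the
\emph{rank} of $W$ to be the dimension of the span of the tensors
$e_\lambda\otimes P_\lambda$, where $\lambda$ runs over the contacts.
\end{definition}

Let $\psi_\lambda$ be any nonzero vector in the kernel of $W(\lambda)$. By
duality, the rank of $W$ is also the dimension of the complex space of functions
on the set of contacts that is spanned by
\begin{equation}
\lambda\mapsto f(\lambda)\,(\psi_\lambda)_u\overline{(\psi_\lambda)_v},
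\qquad f\text{ additive},\quad 1\leq u,v\leq d. \label{functions}
\end{equation}

\begin{proposition}\label{face}
If $W$ is an isolating witness of rank $R$, then $c(M)\geq R$ for some
$M\in\mathcal{C}$.
\end{proposition}

\begin{proof}
The tensors $e_\lambda\otimes P_\lambda$ attached to the contacts generate a cone
of dimension $R$. Choose $M$ in this cone outside the finitely many subspaces that
are spanned by fewer than $R$ of them. Then $\langle W,M\rangle=0$.

Suppose $M=\sum_{j=1}^sp_j\otimes G_j$ with each $G_j\neq0$, and write
$p_j=\sum_\lambda\pi_j(\lambda)e_\lambda$ as a convex combination. All terms of
\[
0=\langle W,M\rangle=\sum_{j,\lambda}\pi_j(\lambda)\tr(W(\lambda)G_j)
\]
are nonnegative. Hence $\pi_j(\lambda)>0$ implies that $\lambda$ is a contact and
that $G_j$ is a multiple of $P_\lambda$. The $P_\lambda$ are distinct, so for each
$j$ this happens for just one $\lambda$. Thus $p_j\otimes G_j$ is a multiple of
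$e_\lambda\otimes P_\lambda$, and $s\geq R$ by the choice of $M$.
\end{proof}

\subsection{Faces of the cone}

For a face $\mathcal{F}$ of $\mathcal{C}$, put
$S_\lambda(\mathcal{F})=\{\psi\in\C^d:e_\lambda\otimes\psi\psi^*\in\mathcal{F}\}$.
This is a subspace, since
$(\psi+\phi)(\psi+\phi)^*\leq2\psi\psi^*+2\phi\phi^*$. Every element of
$\mathcal{C}$ is a sum of tensors $e_\lambda\otimes\psi\psi^*$, and so
$\mathcal{F}$ is generated by those with $\psi\in S_\lambda(\mathcal{F})$. The
following lemma is a case of the bound in \cite{IL}. We include the short
argument.

\begin{lemma}\label{chain}
Let $L$ be the largest integer for which there is a chain of faces
$\mathcal{C}=\mathcal{F}_0\supsetneq\mathcal{F}_1\supsetneq\dots\supsetneq
\mathcal{F}_L=\{0\}$. Then $r(M)\leq L$ for every $M\in\mathcal{C}$.
\end{lemma}

\begin{proof}
Let $M\neq0$, let $\mathcal{F}$ be the smallest face containing $M$, and choose a
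nonzero $g=e_\lambda\otimes\psi\psi^*$ in $\mathcal{F}$. As $\mathcal{F}$ is closed
and contains no line, there is a largest $t$ with $M-tg\in\mathcal{F}$. Then
$M-tg$ lies in a strictly smaller face. After at most $L$ such steps the remainder
is $0$.
\end{proof}

\section{The Capacity of a Planar System}\label{planar}

Our witnesses will be assembled from functions that assign a point of the plane to
each strategy. Let $\mathcal{Q}$ be the complex span of the four functions $1$,
$z$, $\bar z$, $|z|^2$ on $\C$.

\begin{definition}
A \emph{planar system} on $\Lambda$ is a pair of functions $z:\Lambda\to\C$ and
$\eta:\Lambda\to[0,\infty)$ such that
\begin{enumerate}
\item[(1)] $z$ and $|z|^2+\eta$ are additive, and
\item[(2)] $z$ is one-to-one on the set $Z=\{\lambda:\eta(\lambda)=0\}$.
\end{enumerate}
We say that it has \emph{capacity at least $s$} if there are real additive
functions $f_0=1,f_1,\dots,f_s$ such that the $4(s+1)$ functions
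\[
f_j,\quad f_jz,\quad f_j\bar z,\quad f_j|z|^2\qquad(0\leq j\leq s)
\]
are linearly independent on $Z$.
\end{definition}

Capacity at least $0$ means that no nonzero element of $\mathcal{Q}$ vanishes on
$z(Z)$. For this we have the following test.

\begin{lemma}\label{unique}
If $q\in\mathcal{Q}$ vanishes at three distinct points of a line and at one point
off that line, then $q=0$.
\end{lemma}

\begin{proof}
In terms of arc length along the line, $q$ is a polynomial of degree at most two
whose quadratic coefficient is the coefficient of $|z|^2$. It has three zeros, so
$q$ is affine and vanishes on the line. The fourth zero gives $q=0$.
\end{proof}

\begin{example}\label{label}
Take three measurements with outcomes $s_1,s_2,s_3\in\{0,1\}$, and put
\[
z=s_1+s_2+s_3\sqrt{-1},\qquad\eta=2s_2(1-s_1).
\]
Then $|z|^2+\eta=s_1+3s_2+s_3$, and $z$ maps $Z$ bijectively onto
$\{0,1,2\}+\{0,1\}\sqrt{-1}$. By Lemma \ref{unique}, this is a planar system of
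capacity at least $0$.
\end{example}

The capacity can never exceed $N-1$. The next proposition shows that it can come
within $27$ of this value.

\begin{proposition}\label{honeycomb}
Let $q_1+q_2+q_3$ measurements have $k$ outcomes each, and put
$n_\alpha=q_\alpha(k-1)$. Assume that each $n_\alpha$ is at least $5$ and is at
most the sum of the other two. Then there is a planar system of capacity at least
$n_1+n_2+n_3-27$.
\end{proposition}

\begin{proof}
Divide the measurements into three classes, of sizes $q_1,q_2,q_3$. For each class
$\alpha$ we define functions $s_{\alpha,1},\dots,s_{\alpha,n_\alpha}$ on
$\Lambda$, with values $0$ and $1$. If the $u$-th measurement of the class has
outcome $a$, then for $1\leq v\leq k-1$ we let $s_{\alpha,(u-1)(k-1)+v}$ be $1$
exactly when $v\leq a$. Each $s_{\alpha,j}$ depends on one outcome only, and so is
additive. Set
\[
i_\alpha=\sum_js_{\alpha,j},\qquad
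\varepsilon_\alpha=2\sum_jj\,s_{\alpha,j}-i_\alpha(i_\alpha+1).
\]
Then $\varepsilon_\alpha\geq0$, with equality if and only if
$\{j:s_{\alpha,j}=1\}$ is the initial segment $\{1,\dots,i_\alpha\}$. Each of the
$n_\alpha+1$ initial segments arises from exactly one choice of outcomes in the
class.

Let $T=\lfloor(n_1+n_2+n_3)/2\rfloor$. Our assumption implies
\begin{equation}
n_1\leq T\leq n_2+n_3, \label{T}
\end{equation}
and likewise with the indices permuted. Identify the affine plane
$\{y\in\R^3:y_1+y_2+y_3=T+2\}$ isometrically with $\C$, and let $y^0$ be the point
that corresponds to $0$. Let $z$ be the orthogonal projection onto this plane of
the point $(i_\alpha+\frac12)_{\alpha=1}^3$. Its coordinates in $\R^3$ are
\[
y_\alpha=i_\alpha+\tfrac12-\tfrac t3,\qquad\text{where }
t=i_1+i_2+i_3-T-\tfrac12 .
\]
Thus $z$ is an affine function of $i=(i_1,i_2,i_3)$, and it is additive. Put
\[
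\eta=\tfrac13\bigl(t^2-\tfrac14\bigr)+\varepsilon_1+\varepsilon_2+\varepsilon_3 .
\]
This is nonnegative because $t\in\mathbb{Z}+\frac12$. By Pythagoras,
$|z|^2+t^2/3=\sum_\alpha(y^0_\alpha-i_\alpha-\frac12)^2$, whence
\[
|z|^2+\eta=\sum_{\alpha}\Bigl[\bigl(y^0_\alpha-i_\alpha-\tfrac12\bigr)^2
-i_\alpha(i_\alpha+1)+2\sum_jj\,s_{\alpha,j}\Bigr]-\tfrac1{12}.
\]
The terms $i_\alpha^2$ cancel, so $|z|^2+\eta$ is additive.

The function $\eta$ vanishes when all three classes are in initial segments and
$t=\pm\frac12$. We may therefore identify
\[
Z=\{i\in\mathbb{Z}^3:0\leq i_\alpha\leq n_\alpha,\ \ i_1+i_2+i_3\in\{T,T+1\}\}.
\]
On $Z$ we have $y_\alpha=i_\alpha+\frac23$ for all $\alpha$ if the sum is $T$, and
$y_\alpha=i_\alpha+\frac13$ for all $\alpha$ if the sum is $T+1$. In particular
$i_\alpha=\lfloor y_\alpha\rfloor$, so $z$ is one-to-one on $Z$, and $(z,\eta)$ is
a planar system.

We turn to its capacity. For $8\leq j\leq n_\alpha-2$, the additive function
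$s_{\alpha,j}-s_{\alpha,j+1}$ agrees on $Z$ with the indicator of
$\{i_\alpha=j\}$. There are at least $n_1+n_2+n_3-27$ such functions, and we take
them for $f_1,\dots,f_s$. A linear relation among the functions in the definition
of capacity then reads
\begin{equation}
q(z(i))+\sum_{\alpha=1}^3F_{\alpha,i_\alpha}(z(i))=0,\qquad i\in Z,
\label{relation}
\end{equation}
where $q$ and the $F_{\alpha,j}$ belong to $\mathcal{Q}$, and $F_{\alpha,j}=0$
unless $8\leq j\leq n_\alpha-2$. We must show that they all vanish.

Suppose some $F_{1,j}$ is nonzero, and take the least such $j$. Let $i\in Z$
satisfy
\begin{equation}
i_1=j,\qquad i_2\leq n_2-3,\qquad i_3\leq n_3-3. \label{corner}
\end{equation}
For $0\leq a,b\leq3$ the point $i^{ab}=(j-a-b,\,i_2+a,\,i_3+b)$ lies in $Z$, and
$z(i^{ab})$ is affine in $(a,b)$. Evaluate (\ref{relation}) at $i^{ab}$, multiply
by $(-1)^{a+b}\binom3a\binom3b$, and sum. For fixed $a$, the terms
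$q(z(i^{ab}))$ and $F_{2,i_2+a}(z(i^{ab}))$ are polynomials in $b$ of degree at
most two, so they contribute nothing. For fixed $b$, the term
$F_{3,i_3+b}(z(i^{ab}))$ is such a polynomial in $a$, and it too drops out.
Finally, $F_{1,j-a-b}=0$ unless $a=b=0$. What is left is
\[
F_{1,j}(z(i))=0 .
\]

By (\ref{T}) and the range of $j$, we have $2\leq T-j\leq n_2+n_3-8$. Since
$n_2-3$ and $n_3-3$ are at least $2$, the box $[0,n_2-3]\times[0,n_3-3]$ contains
at least three integer points with $i_2+i_3=T-j$, and at least one with
$i_2+i_3=T-j+1$. All of these give points of $Z$ satisfying (\ref{corner}). The
former lie on the line $y_1=j+\frac23$ and the latter on the line
$y_1=j+\frac13$. Lemma \ref{unique} now yields $F_{1,j}=0$, a contradiction.

By symmetry, all the $F_{\alpha,j}$ vanish, and so $q$ vanishes on $z(Z)$. Since
$2\leq T-2\leq n_2+n_3-2$, the points of $Z$ with $i_1=2$ include three with sum
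$T$ and one with sum $T+1$. A second application of Lemma \ref{unique} gives
$q=0$.
\end{proof}

A planar system defines a witness on $\C^2$, whose kernels are spanned by the
vectors $(1,z)$. To reach dimension $d$ we use several planar systems at once, and
let the kernel vectors consist of square-free monomials in their values.

\begin{theorem}\label{assemble}
Let $d\geq2$ and $J=\lceil\log_2d\rceil$. Suppose that
$\Lambda=\Lambda_1\times\dots\times\Lambda_J$ comes from a division of the
measurements into $J$ groups, and that $\Lambda_l$ carries a planar system
$(z_l,\eta_l)$ of capacity at least $s_l$. Then there is an isolating witness on
$\C^d$ of rank at least
\[
d^2(1+s_1+\dots+s_J).
\]
\end{theorem}

\begin{proof}
Through their binary digits, identify the integers $0,\dots,d-1$ with a collection
$\mathcal{D}$ of subsets of $\{1,\dots,J\}$. Every subset of a member of
$\mathcal{D}$ is in $\mathcal{D}$. Every singleton is in $\mathcal{D}$, since
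$2^{J-1}<d$. Index the coordinates of $\C^d$ by $\mathcal{D}$, and define
$W(\lambda)$ by
\[
\langle W(\lambda)\xi,\xi\rangle=\sum_{A\in\mathcal{D}}\sum_{l\in A}
\Bigl(\bigl|\xi_A-z_l\,\xi_{A\setminus\{l\}}\bigr|^2
+\eta_l\,\bigl|\xi_{A\setminus\{l\}}\bigr|^2\Bigr),
\]
where $z_l$ and $\eta_l$ are evaluated at the $l$-th component of $\lambda$. Then
$W(\lambda)\geq0$. When a summand is expanded, $\lambda$ enters only linearly
through $z_l$, $\bar z_l$ and $|z_l|^2+\eta_l$. So $W$ is a witness.

Write $z^A=\prod_{l\in A}z_l$. If $\xi\neq0$ is in the kernel of $W(\lambda)$,
then $\xi_A=z^A\xi_\emptyset$ by induction on $|A|$. Hence $\xi_\emptyset\neq0$,
and the summand with $A=\{l\}$ shows that $\eta_l=0$. Conversely, if all the
$\eta_l$ vanish, then $\psi_\lambda=(z^A)_{A\in\mathcal{D}}$ is in the kernel.
Thus the set of contacts is $Z_1\times\dots\times Z_J$, where $Z_l$ is the zero
set of $\eta_l$, and the kernels are one dimensional. The kernel determines each
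$z_l$, and therefore $\lambda$. So $W$ is isolating.

Let $f_{l,1},\dots,f_{l,s_l}$ be the additive functions provided by the capacity
of the $l$-th system. Among the functions (\ref{functions}) are
\[
f\,z^A\,\overline{z^B},\qquad A,B\in\mathcal{D},\quad f=1\text{ or }f=f_{l,j},
\]
and there are $d^2(1+s_1+\dots+s_J)$ of these. Each is a product of $J$ factors,
the $l$-th factor being one of the $4(s_l+1)$ linearly independent functions on
$Z_l$ in the definition of capacity. Different triples $(f,A,B)$ give different
lists of factors. Tensor products of linearly independent families are linearly
independent, and the theorem follows.
\end{proof}

\section{The Complexity of Compatible Measurements}

From now on $d,k\geq2$, $N=m(k-1)+1$ and $J=\lceil\log_2d\rceil$. We begin with
the lower bounds.

\begin{theorem}\label{lower}
Let $m_0=\lceil3(J-1)/\lfloor\log_2k\rfloor\rceil$.
\begin{enumerate}
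\item[(1)] If $m\geq3J$, then $c(d,m,k)\geq d^2(N-27J)$.
\item[(2)] If $m\geq m_0+3$, then $c(d,m,k)\geq d^2\bigl((m-m_0)(k-1)-26\bigr)$.
\item[(3)] For every $m\geq1$,
\[
c(d,m,k)\geq d^2N\Bigl(1-\frac{6\log_kd+28}{m}\Bigr).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) we may assume $m(k-1)\geq27J$, since otherwise the bound is not positive.
Let $q=\lfloor m/(3J)\rfloor\geq1$. Divide the measurements into $3J$ classes,
each of size $q$ or $q+1$, and collect the classes into $J$ groups of three. As
$m<3J(q+1)\leq6Jq$, we have $q(k-1)>27/6$, that is, $q(k-1)\geq5$. Also
$q+1\leq2q$. So Proposition \ref{honeycomb} applies to each group, and the
resulting lower bounds for the capacities add up to $m(k-1)-27J$. Theorem
\ref{assemble}, Proposition \ref{face} and Lemma \ref{monotone} give (1).

For (2) we may likewise assume $(m-m_0)(k-1)\geq27$. As in (1), $m-m_0$
measurements with $k$ outcomes carry a planar system of capacity at least
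$(m-m_0)(k-1)-27$. For the other $J-1$ planar systems take copies of Example
\ref{label}, which use $3(J-1)$ measurements with two outcomes. Theorem
\ref{assemble} gives an isolating witness of rank at least
$d^2((m-m_0)(k-1)-26)$. Now collect the two-outcome measurements into $m_0$ sets
of size at most $\lfloor\log_2k\rfloor$, and regard each set as a single
measurement with at most $k$ outcomes. This leaves $\Lambda$ unchanged, and
additive functions remain additive. So we still have an isolating witness, and by
(\ref{functions}) its rank has not decreased. Proposition \ref{face} and Lemma
\ref{monotone} give (2).

Since $J-1<\log_2d$ and $\lfloor\log_2k\rfloor\geq\frac12\log_2k$, we have
$m_0\leq6\log_kd+1$. If $m<m_0+3$, the bound in (3) is negative. Otherwise (2)
gives
\[
1-\frac{c(d,m,k)}{d^2N}\leq\frac{m_0(k-1)+27}{m(k-1)+1}\leq\frac{m_0+27}{m},
\]
and (3) follows.
\end{proof}

The families just produced lie on the boundary of the compatible set, but their
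complexity is not a boundary effect. For each $s$, the compatible families with
$c(M)\leq s$ form a compact set. So the lower bounds hold on a relatively open
subset of the convex set of compatible families, and hence on a subset of positive
volume.

Although (\ref{linear}) is nearly sharp, it is never attained. The reason is that
$\mathcal{C}$ is invariant under the congruences $G\mapsto XGX^*$, and a long chain
of faces has to break this symmetry.

\begin{theorem}\label{upper}
Every $M\in\mathcal{C}$ satisfies $r(M)\leq d^2N-\min\{N,\,2d^2-2\}$. In
particular, the same bound holds for $\cd(d,m,k)$.
\end{theorem}

\begin{proof}
Take a longest chain $(\mathcal{F}_i)_{i=0}^L$ as in Lemma \ref{chain}. It is
enough to bound $L$. Write $\mathcal{V}_i$ for the span of $\mathcal{F}_i$ and
$S^i_\lambda$ for $S_\lambda(\mathcal{F}_i)$. Let $\mathcal{A}_i$ be the algebra
of matrices that leave $S^j_\lambda$ invariant for all $\lambda$ and all
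$j\leq i$. Then $\mathcal{A}_0=M_d(\C)$. Dimensions below are real unless we say
otherwise.

Fix $i<L$. The face $\mathcal{F}_{i+1}$ is a maximal proper face of
$\mathcal{F}_i$, so it is exposed in $\mathcal{F}_i$. That is, there is an additive
$W$ that is nonnegative on $\mathcal{F}_i$ and whose zero set there is
$\mathcal{F}_{i+1}$. The form defined by $W(\lambda)$ on $S^i_\lambda$ is then
positive semidefinite, with null space $S^{i+1}_\lambda$.

For $X\in\mathcal{A}_i$ let $W^X(\lambda)=W(\lambda)X+X^*W(\lambda)$, considered as
a functional on $\mathcal{V}_i$. If $\psi\in S^{i+1}_\lambda$ and
$\phi\in S^i_\lambda$, then $X\phi\in S^i_\lambda$, and so
\begin{equation}
\langle W^X(\lambda)\psi,\phi\rangle=\langle W(\lambda)X\psi,\phi\rangle .
\label{WX}
\end{equation}
For $\phi=\psi$ this is $0$, because $X\psi\in S^i_\lambda$. Hence $W^X$
annihilates $\mathcal{V}_{i+1}$. If $W^X$ is a real multiple of $W$ on
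$\mathcal{V}_i$, then the left side of (\ref{WX}) vanishes for all such $\psi$ and
$\phi$. This forces $X\psi\in S^{i+1}_\lambda$, so that $X\in\mathcal{A}_{i+1}$.
Since $W^{I/2}=W$ is nonzero on $\mathcal{V}_i$, we conclude that
\[
\dim\mathcal{V}_i-\dim\mathcal{V}_{i+1}\geq
1+\dim\mathcal{A}_i-\dim\mathcal{A}_{i+1}.
\]
Summing over $i$ gives $d^2N\geq L+2d^2-\dim\mathcal{A}_L$. If $\mathcal{A}_L$
consists of scalars, then $L\leq d^2N-2d^2+2$.

Suppose instead that $\mathcal{A}_L$ contains a matrix $X$ that is not scalar. Then
$X^*$ has two distinct eigenvalues or a nontrivial Jordan block. After replacing
$X$ by a suitable $aX+bI$, we find linearly independent vectors $u,w$ with
$X^*w=0$ and with $X^*u$ equal to $u$ or to $w$. Define a real linear map $\pi$
from $E\otimes\mathbb{H}_d$ onto $E\otimes\C$ by
$\pi(e\otimes G)=\langle Gw,u\rangle e$. For $\psi\in S^i_\lambda$ and $t\in\C$,
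the vector $\psi_t=\psi+tX\psi$ is in $S^i_\lambda$, and
\[
\pi(e_\lambda\otimes\psi_t\psi_t^*)=
\bigl(\langle\psi,u\rangle+t\langle\psi,X^*u\rangle\bigr)
\langle w,\psi\rangle\,e_\lambda .
\]
If the value at $t=0$ is nonzero, then so is the coefficient of $t$, and
$\pi(\mathcal{V}_i)$ contains $\C e_\lambda$. It follows that
$\pi(\mathcal{V}_i)$ is a complex subspace. The integers
\[
\dim(\mathcal{V}_i\cap\ker\pi)+\dim_{\C}\pi(\mathcal{V}_i)
\]
decrease strictly with $i$, from $(d^2N-2N)+N$ to $0$. Therefore $L\leq d^2N-N$.
\end{proof}

Theorems \ref{lower} and \ref{upper} together prove (\ref{main}). We next consider
dimensions that are large compared with $m$, where the question is whether every
strategy can be needed.

Call an isolating witness \emph{free} if the projections $P_\lambda$ are linearly
independent. Two simple constructions will be used. First, for a single
measurement, any choice of distinct rank one projections $P_a$ gives the isolating
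witness $W(a)=I-P_a$. On $\C^t$ it can be taken to be free whenever there are at
most $t^2$ outcomes. Second, isolating witnesses $W_1$ and $W_2$ for two disjoint
groups of measurements have a \emph{product},
\[
W(\lambda,\mu)=W_1(\lambda)\otimes I+I\otimes W_2(\mu).
\]
Its contacts are the pairs of contacts, with projections
$P_\lambda\otimes P_\mu$. So it is isolating, and it is free if $W_1$ and $W_2$
are free.

\begin{lemma}\label{free}
For $m\geq0$ measurements with $k$ outcomes there is a free witness, on a space of
dimension at most $3k^{m/2}$, for which all $k^m$ strategies are contacts.
\end{lemma}

\begin{proof}
For $m=0$ take the zero operator on $\C$. Let $m=2h>0$. We identify $\Lambda$ with
$\Gamma\times\Gamma$, where $\Gamma=(\mathbb{Z}/k)^h$, and we put
$\omega=e^{2\pi\sqrt{-1}/k}$. For $a\in\Gamma$, let $D(a)$ be the operator on
$\ell^2(\Gamma)$ of multiplication by $g\mapsto\#\{x:g_x\neq a_x\}$. It is additive
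in $a$, and its kernel is spanned by $\delta_a$. Let $F$ be the matrix
$(\omega^{g\cdot g'})_{g,g'\in\Gamma}$, and set
\[
K_\epsilon(a,b)=\begin{pmatrix}D(a)&\epsilon F\\ \epsilon F^*&D(b)\end{pmatrix}.
\]
Let $T_a\delta_g=\delta_{g+a}$ and $U_a\delta_g=\omega^{a\cdot g}\delta_g$. Then
$T_aFU_{-a}^*=F=U_bFT_b^*$. Hence conjugation by $T_a\oplus U_{-a}$ carries
$K_\epsilon(0,0)$ to $K_\epsilon(a,0)$, and conjugation by $U_b\oplus T_b$ carries
this to $K_\epsilon(a,b)$. The least eigenvalue $\mu_\epsilon$ of
$K_\epsilon(a,b)$ is therefore independent of $(a,b)$, and
$W=K_\epsilon-\mu_\epsilon I$ is a witness for which every strategy is a contact.

The kernel of $K_0(a,b)$ is spanned by $(\delta_a,0)$ and $(0,\delta_b)$. The
compression of $K_\epsilon(a,b)$ to this kernel is
$\epsilon\left(\begin{smallmatrix}0&\omega^{a\cdot b}\\
\omega^{-a\cdot b}&0\end{smallmatrix}\right)$, with eigenvalues $\pm\epsilon$. By
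first order perturbation theory \cite[Chapter II]{Kato}, $\mu_\epsilon$ is a simple
eigenvalue for small $\epsilon>0$, and its eigenprojection tends, as
$\epsilon\downarrow0$, to the projection onto
$(\delta_a,-\omega^{-a\cdot b}\delta_b)$. The upper right corners of these limits
are nonzero multiples of the distinct matrix units $\delta_a\delta_b^*$. So the
limits are linearly independent, and $W$ is free for small $\epsilon>0$. The
dimension is $2k^{m/2}$.

For odd $m$, take the product of the witness for $m-1$ measurements with a free
witness for one measurement in dimension $\lceil\sqrt k\,\rceil\leq\sqrt{2k}$. The
dimension is then at most $2\sqrt2\,k^{m/2}$.
\end{proof}

\begin{theorem}\label{maximal}
Let $m\geq1$.
\begin{enumerate}
\item[(1)] If $d\geq6k^{(m-1)/2}$, then $c(d,m,k)=\cd(d,m,k)=k^m$.
\item[(2)] If $d<k^{(m-1)/2}/\sqrt m$, then $\cd(d,m,k)<k^m$.
\item[(3)] In all cases $c(d,m,k)\geq\min\{k^m,\,d^2k/144\}$.
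\end{enumerate}
\end{theorem}

\begin{proof}
Let $W_1$ be the witness for one measurement that is given by $k$ distinct rank one
projections on $\C^2$, and let $W_2$ be a free witness with $R$ contacts. We claim
that their product has rank $kR$. Indeed, suppose
$\sum t_{a\mu}\,e_{(a,\mu)}\otimes P_a\otimes P_\mu=0$. Apply the indicator of
$\{\lambda_1=a\}$ to the first factor and the trace to the second. We get
$\sum_\mu t_{a\mu}P_\mu=0$, so every $t_{a\mu}$ is $0$. By Proposition \ref{face}
and Lemma \ref{monotone}, it follows that
\begin{equation}
c(d,m,k)\geq kR \label{kR}
\end{equation}
whenever $W_2$ uses at most $m-1$ measurements, with at most $k$ outcomes each, and
acts in dimension at most $d/2$.

Lemma \ref{free} for $m-1$ measurements now gives (1). Assertion (2) follows from
Theorem \ref{upper}, since $N\leq mk$.

For (3), the case $R=1$ of (\ref{kR}) disposes of $d<6$. So let $d\geq6$, and let
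$h$ be the largest integer with $0\leq h\leq m-1$ and $6k^{h/2}\leq d$. If
$h=m-1$, we apply (1). Otherwise $t=\lfloor d/(6k^{h/2})\rfloor$ satisfies
$t^2<k$ and $t\geq d/(12k^{h/2})$. Take for $W_2$ the product of the witness of
Lemma \ref{free} for $h$ measurements with a free witness on $\C^t$ for one
measurement with $t^2$ outcomes. It acts in dimension at most $3k^{h/2}t\leq d/2$,
and it has $k^ht^2\geq d^2/144$ contacts. Now apply (\ref{kR}).
\end{proof}

\begin{remark}\label{gap}
If $m\geq12\log_kd+56$, then Theorem \ref{lower}(3) gives $c(d,m,k)\geq d^2N/2$.
For smaller $m$, Theorem \ref{maximal}(3) shows that $c(d,m,k)$ is at least
$\min\{k^m,d^2N\}/(144m)$. So for all values of the parameters, the upper bound
$\min\{k^m,d^2N\}$ is correct up to a factor $O(1+\log_kd)$. We do not know whether
this factor can be replaced by a constant, or whether the factor
$\lceil\log_2d\rceil$ is needed in (\ref{main}).
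\end{remark}

\begin{example}
For a qubit we have $J=1$. If $m\geq3$ and $m(k-1)\geq5$, then (\ref{main}) reads
\[
4m(k-1)-104\leq c(2,m,k)\leq\cd(2,m,k)\leq4m(k-1)-2 .
\]
Thus each further two-outcome measurement on a qubit costs, asymptotically, four
outcomes of the parent. In dimension one, with randomized post-processing, it
costs none.
\end{example}

\begin{example}\label{lhs}
An assemblage $(\sigma_{a|x})$ on $\C^d$ has a \emph{local hidden state model} if
$\sigma_{a|x}=\sum_{j=1}^sw_j\,p_j(a|x)\rho_j$, with states $\rho_j$ and a
probability vector $(w_j)$. (For the relation between steering and compatibility,
see \cite{QVB,UMG}.) Such assemblages are the elements of $\mathcal{C}$ whose
marginal has trace one, and the least number of hidden states is $c(\sigma)$. By
Lemma \ref{monotone}, its largest value is $c(d,m,k)$. So for $m\geq3J$ settings
with $k$ outcomes, the number of hidden states needed in the worst case is
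$d^2m(k-1)-O(d^2\log d)$.
\end{example}

\begin{example}\label{dilation}
Let $A_1,\dots,A_m\in\mathbb{H}_d$, and suppose that $A_x=V^*B_xV$ for an isometry
$V:\C^d\to\C^s$ and commuting Hermitian contractions $B_x$. Dilations of this kind
are studied in \cite{DDSS}, and Carath\'eodory-type upper bounds for dilations are
given in \cite{HL}. Let $M$ be the family of two-outcome measurements with effects
$(I\pm A_x)/2$. A joint eigenbasis of the $B_x$ provides a parent of $M$ with $s$
outcomes, so $s\geq c(M)$. Conversely, a deterministic parent of $M$ with $s$
effects of rank one yields such a dilation on $\C^s$, with diagonal $B_x$. Let
$s(d,m)$ be the least dimension that suffices for every $m$-tuple having such a
dilation. For $m\geq3J$, Theorem \ref{lower}(2) with $k=2$ and Theorem
\ref{upper} give
\[
d^2(m-3J-23)\leq s(d,m)\leq d^2(m+1)-\min\{m+1,\,2d^2-2\}.
\]
\end{example}

\end{document}
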